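\documentclass[12pt,oneside,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.0cm,right=3.0cm,top=2.0cm,bottom=2.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}
\title{Locally Conformally Flat Manifolds with Positive Scalar Curvature:
Limit Sets and Macroscopic Dimension via Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Deng's theorem on closed locally conformally flat
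(LCF) $n$-manifolds with positive scalar curvature (PSC) and infinite
fundamental group. The theorem provides a nonzero homotopy group above the
middle dimension, bounds the macroscopic dimension of the universal cover by
$\lfloor(n-1)/2\rfloor$, and, for a perfect torsion-free fundamental group,
places the Hausdorff dimension of the limit set strictly between $1$ and
$(n-2)/2$. Two applications of the maximum principle to one equation give
convex cocompactness and the upper bound. One Hessian computation and
elementary Morse theory give the topological conclusions and the lower bound.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Schoen and Yau~\cite{SY88}, a closed LCF manifold $(M^n,g)$
with PSC, $n\ge4$, is a quotient $\Omega/\Gamma$ of a simply connected domain
$\Omega\subset S^n$ by a Kleinian group $\Gamma\cong\pi_1(M)$. One can
therefore study the topology of $M$ through the limit set $\Lambda(\Gamma)$.
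Motivated by problems of Yau and Gursky and by Gromov's macroscopic dimension
conjecture~\cite{Gro96}, Deng~\cite[Theorem~A]{Den26} proves the following
result. He assumes that $M$ is oriented, which we shall not need.

\begin{maintheorem}[Deng]\label{thm:A}
Let $M^n=\Omega/\Gamma$, $n\ge5$, be a closed, connected LCF manifold with
PSC, and suppose that $\Gamma\cong\pi_1(M)$ is infinite. Then:
\begin{enumerate}
\item[(i)] $\pi_i(M)\ne0$ for some $i\ge\lfloor n/2\rfloor+1$;
\item[(ii)] $\dim_{mc}(\widetilde M,\widetilde g)\le\lfloor(n-1)/2\rfloor$;
\item[(iii)] if $H_1(M;\mathbb Z)=0$, then $\Gamma$ is non-elementary;
\item[(iv)] if $H_1(M;\mathbb Z)=0$ and $\Gamma$ is torsion-free, then
\[
1<\dim_{\mathcal H}\Lambda(\Gamma)<\frac{n-2}{2}.
\]
\end{enumerate}
\end{maintheorem}

Here $(\widetilde M,\widetilde g)$ is the Riemannian universal cover, and
$\dim_{mc}\le k$ means that some continuous map to a simplicial complex of
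dimension at most $k$ has fibers of uniformly bounded diameter.

The purpose of this paper is to simplify the proof of Theorem~\ref{thm:A}.
We share three classical inputs with~\cite{Den26}: the Schoen--Yau
realization, which the statement presupposes, Sullivan's theorem on the
Hausdorff measure of the limit set, and Selberg's lemma. The proof
in~\cite{Den26} goes on to use Izeki's theorems on convex cocompactness and
Gromov hyperbolicity~\cite{Ize02}, Nayatani's criterion~\cite{Nay97}, the
dimension estimate and homotopy vanishing of Schoen and Yau, the formula
$\operatorname{cd}\Gamma=\dim_{\mathrm{top}}\Lambda(\Gamma)+1$, the
Stallings--Swan theorem, Kapovich's rigidity theorem~\cite{Kap09}, and the
Buyalo--Lebedeva theorem on asymptotic dimension~\cite{BL08}. None of these
is used here.

The argument runs as follows. Inversion about a point $z$ of the closed unit
ball turns $S^n$ into a round sphere or a hyperplane, and the resulting
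conformal factor satisfies the scalar curvature equation on $\widetilde M$.
For $|z|<1$, the maximum principle shows that $\Gamma$ is convex cocompact.
For $z\in\Lambda(\Gamma)$, after averaging in $z$, it shows that
$\delta:=\dim_{\mathcal H}\Lambda(\Gamma)<(n-2)/2$. By convex cocompactness,
a finite cover of $M$ bounds a compact aspherical manifold $W$. The total
mass of the Patterson--Sullivan measure is a function on $W$ whose Hessian
has at most $\delta+1$ nonnegative eigenvalues, so $W$ is built from handles
of index at most $\delta+1$. This gives (i) and~(ii). If $\delta\le1$, the
same computation shows that either $W$ is homotopy equivalent to a graph or
$\Gamma$ preserves a hyperbolic plane, which gives the lower bound in~(iv).

Several of these ideas come from earlier work. Convex cocompactness is
Izeki's theorem~\cite{Ize02}; see also Chang, Qing, and Yang~\cite{CQY04}. Our
proof of it was suggested by Deng's observation that the developing map
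expands somewhere~\cite[Theorem~C(2)]{Den26}, which we apply to all
developing maps at once. The function used for the upper bound is the
conformal factor of Nayatani's metric~\cite{Nay97}, and that step is a
version of his computation. The Hessian estimate and its use in Morse theory
are due to Connell, McReynolds, and Wang~\cite{CMW23}, who build on work of
Besson, Courtois, and Gallot and obtain bounds for cohomological dimension.
The inequality $\operatorname{cd}\Gamma\le\delta+1$ for torsion-free convex
cocompact groups goes back to Izeki~\cite{Ize95}, and rigidity at $\delta=1$
to Bowen~\cite{Bow79}; see~\cite{Kap09} for the history. What we add is the
maximum principle proof of convex cocompactness, and the observation that the
Hessian estimate, with its equality case, replaces all of the geometric group
theory in the proof of Theorem~\ref{thm:A}. Every step just described is
proved below.

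The preprints~\cite{OAI26a,OAI26b} announce that every closed PSC manifold
satisfies $\dim_{mc}\widetilde M\le n-2$ and is not aspherical. These
statements do not give the bounds in Theorem~\ref{thm:A}, and we do not rely
on them.

\paragraph*{Organization of the Paper.}
Section~\ref{sec:kleinian} contains the two uses of the curvature hypothesis
and disposes of elementary groups. Section~\ref{sec:morse} constructs the
handle decomposition and deduces Theorem~\ref{thm:A}.

\section{Kleinian groups of LCF manifolds with PSC}\label{sec:kleinian}

\subsection{Background on Kleinian Groups}

Let $B\subset\mathbb R^{n+1}$ be the open unit ball, with the hyperbolic
metric $g_H=4(1-|z|^2)^{-2}|dz|^2$, and let $g_{st}$ be the round metric on
$S^n=\partial B$. The group $\Conf(S^n)$ acts on $\overline B$ by M\"obius
transformations, which are isometries of $g_H$. If $|\gamma'|$ denotes the
Euclidean dilation factor of $\gamma$, then for $x,z\in\overline B$,
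\begin{equation}\label{eq:mobius}
|\gamma x-\gamma z|^2=|\gamma'(x)|\,|\gamma'(z)|\,|x-z|^2,
\qquad
1-|\gamma z|^2=|\gamma'(z)|\,(1-|z|^2).
\end{equation}

Let $\Gamma\subset\Conf(S^n)$ be an infinite discrete subgroup. All orbits of
points of $B$ have the same set of accumulation points, a nonempty compact
set $\Lambda=\Lambda(\Gamma)\subset S^n$. The group acts properly
discontinuously on
\[
X:=\overline B\setminus\Lambda,
\]
and $S^n\setminus\Lambda$ is the largest open subset of $S^n$ on which it
does so; see~\cite[Chapter~12]{Rat19}. The group is \emph{elementary} if
$\Lambda$ has at most two points, and \emph{convex cocompact} if $X/\Gamma$
is compact.

We quote the following two theorems. We also use Selberg's
lemma~\cite[\S7.6]{Rat19}: a finitely generated subgroup of
$\Conf(S^n)\subset\mathrm{GL}_{n+2}(\mathbb R)$ has a torsion-free subgroup
of finite index.

\begin{theorem}[{Schoen--Yau \cite[Theorem~4.5]{SY88}}]\label{thm:SY}
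If $(M^n,g)$, $n\ge4$, is a closed, connected LCF manifold with PSC, then its
developing map $\widetilde M\to S^n$ is injective. It identifies
$\widetilde M$ conformally with a domain $\Omega\subset S^n$, and the deck
group with a discrete subgroup $\Gamma\subset\Conf(S^n)$.
\end{theorem}

\begin{theorem}[{Sullivan \cite{Sul79}}]\label{thm:sullivan}
Let $\Gamma\subset\Conf(S^n)$ be discrete, non-elementary, and convex
cocompact, and put $\delta=\dim_{\mathcal H}\Lambda$. Then $\delta>0$ and
$0<\mathcal H^\delta(\Lambda)<\infty$.
\end{theorem}

From now on, $M=\Omega/\Gamma$ is as in Theorem~\ref{thm:A}, and $g$ is
rescaled so that $\Sc_g\ge n(n-1)$. We regard $\widetilde g$ as a metric on
$\Omega$, and put $\Delta:=\operatorname{div}_{\widetilde g}\nabla$ and
$a:=(n-2)/2$. Since the deck action is properly discontinuous,
$\Omega\cap\Lambda=\varnothing$.

\subsection{Convex Cocompactness}

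Write $g_{st}=w^2\widetilde g$ on $\Omega$, with $w>0$, and define
\[
u_z(x):=\frac{w(x)}{|x-z|^2},\qquad x\in\Omega,\quad z\in B\cup\Lambda.
\]
Since $\Gamma$ preserves $\widetilde g$, we have $w\circ\gamma=|\gamma'|\,w$
for $\gamma\in\Gamma$. Hence, by~\eqref{eq:mobius},
\begin{equation}\label{eq:equivariance}
|\gamma'(z)|\,u_{\gamma z}(\gamma x)=u_z(x).
\end{equation}

\begin{lemma}\label{lem:equation}
For every $z\in B\cup\Lambda$,
\begin{equation}\label{eq:scalar}
\frac{4(n-1)}{n-2}\,\Delta(u_z^a)
=\Bigl(\Sc_{\widetilde g}-n(n-1)(1-|z|^2)^2u_z^2\Bigr)u_z^a
\qquad\text{on }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The metric $u_z^2\,\widetilde g=|x-z|^{-4}g_{st}$ is the pullback of the
Euclidean metric by the inversion $x\mapsto(x-z)/|x-z|^2$. This inversion
takes $S^n$ to a sphere of radius $(1-|z|^2)^{-1}$ if $|z|<1$, and to a
hyperplane if $|z|=1$. Thus
$u_z^2\,\widetilde g=(u_z^a)^{4/(n-2)}\widetilde g$ has scalar curvature
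$n(n-1)(1-|z|^2)^2$, and \eqref{eq:scalar} is the formula for the conformal
change of scalar curvature.
\end{proof}

\begin{proposition}\label{prop:cocompact}
The group $\Gamma$ is convex cocompact, and $\Omega=S^n\setminus\Lambda$.
\end{proposition}

\begin{proof}
Choose a compact set $D\subset\Omega$ with $\Gamma D=\Omega$, and put
$C:=\max_Dw$. With $\dist$ denoting Euclidean distance, let
\[
Q:=\bigl\{p\in\overline B:\dist(p,D)^2\le C(1-|p|^2)\bigr\}.
\]
This set is compact and $Q\cap S^n=D$, so $Q\subset X$. We show that
$\Gamma Q=X$.

For $z\in B$, put $v_z:=(1-|z|^2)u_z>0$. By \eqref{eq:mobius}
and~\eqref{eq:equivariance}, $v_z=v_{\gamma z}\circ\gamma$, and hence
\begin{equation}\label{eq:decay}
\max_{\gamma^{-1}D}v_z=\max_Dv_{\gamma z}
\le\frac{C(1-|\gamma z|^2)}{\dist(\gamma z,D)^2}.
\end{equation}
As $\gamma$ leaves every finite subset of $\Gamma$, the point $\gamma z$
approaches $\Lambda$, which lies in $S^n$ at positive distance from $D$. The
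right-hand side of~\eqref{eq:decay} therefore tends to zero, so $v_z$ attains
its maximum over $\Omega$, at a point $x$ of some $\gamma^{-1}D$. There
$\Delta(u_z^a)\le0$, and \eqref{eq:scalar} gives $v_z(x)\ge1$.
By~\eqref{eq:decay}, $\gamma z\in Q$.

Thus $\Gamma Q\supset B$. By proper discontinuity, $\Gamma Q$ is closed in
$X$. Hence $\Gamma Q=X$, and $X/\Gamma$ is compact. Intersecting with $S^n$
gives $S^n\setminus\Lambda=\Gamma D=\Omega$.
\end{proof}

\begin{corollary}\label{cor:elementary}
If $\Gamma$ is elementary, then $\pi_{n-1}(M)\ne0$,
$\dim_{mc}(\widetilde M,\widetilde g)\le1$, and $H_1(M;\mathbb Z)\ne0$.
\end{corollary}

\begin{proof}
We use the upper half-space model. If $\Lambda=\{\infty\}$, then $\Gamma$
acts freely on $\Omega=\mathbb R^n$ by similarities. A similarity without a
fixed point is an isometry, so the height function descends to an unbounded
continuous function on the compact space $X/\Gamma$, which is impossible.

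We may therefore assume that $\Lambda=\{0,\infty\}$. The coordinates
$(x/|x|,\log|x|)$ identify $\Omega$ with $S^{n-1}\times\mathbb R$, and
$\Gamma$ with a subgroup of $\mathrm O(n)\times\operatorname{Isom}(\mathbb R)$.
Thus $\pi_{n-1}(M)\cong\mathbb Z$. The product metric descends to the closed
manifold $M$, so it is bi-Lipschitz to $\widetilde g$, and the projection to
$\mathbb R$ has uniformly bounded fibers. Finally, the image of $\Gamma$ in
$\operatorname{Isom}(\mathbb R)$ is solvable, and it is nontrivial because
$M$ is compact. Hence $\Gamma$ has a nontrivial abelian quotient.
\end{proof}

\subsection{The Upper Bound for the Hausdorff Dimension}

From here until the proof of Theorem~\ref{thm:A}, we assume that $\Gamma$ is
non-elementary. Put $\delta:=\dim_{\mathcal H}\Lambda$ and
$\mu:=\mathcal H^\delta|_\Lambda$. By Proposition~\ref{prop:cocompact} and
Theorem~\ref{thm:sullivan}, $\delta>0$ and $\mu$ is finite, nonzero, and
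without atoms. Since $\Gamma$ acts conformally and preserves $\Lambda$, the
scaling of Hausdorff measure gives
\begin{equation}\label{eq:conformal}
\int_\Lambda\varphi\,d\mu
=\int_\Lambda(\varphi\circ\gamma)\,|\gamma'|^\delta\,d\mu,
\qquad\gamma\in\Gamma,\quad\varphi\in C(\Lambda).
\end{equation}
The kernels integrated against $\mu$ below are smooth for $x\in\Omega$ or
$z\in B$ and $y$ in the compact set $\Lambda$, so we may differentiate under
the integral sign.

\begin{proposition}\label{prop:upper}
We have $\delta<(n-2)/2$.
\end{proposition}

\begin{proof}
By \eqref{eq:equivariance} and~\eqref{eq:conformal}, the function
$\phi(x):=\int_\Lambda u_y(x)^\delta\,d\mu(y)$ on $\Omega$ is
$\Gamma$-invariant, so it descends to $M$. For $y\in\Lambda$, the function
$h:=u_y^a$ satisfies $\Delta h>0$ by~\eqref{eq:scalar}. If
$t:=\delta/a\ge1$, then
\[
\Delta(u_y^\delta)=\Delta(h^t)
=t\,h^{t-1}\Delta h+t(t-1)h^{t-2}|\nabla h|^2>0.
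\]
Thus $\Delta\phi>0$ everywhere, which fails at a maximum of $\phi$ on $M$.
\end{proof}

\section{Morse theory on the hyperbolic filling}\label{sec:morse}

Let $\Gamma_0\le\Gamma$ be any torsion-free subgroup of finite index; one
exists by Selberg's lemma. Point stabilizers in $X$ are finite, so $\Gamma_0$
acts freely on $X$. By Proposition~\ref{prop:cocompact},
\[
W:=X/\Gamma_0
\]
is a compact smooth $(n+1)$-manifold whose boundary $M_0:=\Omega/\Gamma_0$ is
a finite cover of $M$. The set $X$ is convex, so $W$ is aspherical with
fundamental group $\Gamma_0$. Since $\Omega$ is simply connected, the
inclusion $M_0\subset W$ induces an isomorphism on $\pi_1$.

\subsection{A Handle Decomposition}

\begin{theorem}\label{thm:handles}
There is an integer $k\le\delta+1$ such that:
\begin{enumerate}
\item[(a)] $W$ is homotopy equivalent to a finite simplicial complex $K$ of
dimension at most $k$;
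\item[(b)] the pair $(W,M_0)$ is $(n-k)$-connected;
\item[(c)] if $k=\delta+1$, then $\supp\mu$ lies in the ideal boundary of a
totally geodesic $k$-plane in $(B,g_H)$.
\end{enumerate}
\end{theorem}

\noindent\textit{Strategy of the proof.}
We build $W$ from the superlevel sets of
\[
F(z):=\int_\Lambda\left(\frac{1-|z|^2}{|z-y|^2}\right)^{\!\delta}d\mu(y),
\qquad z\in X,
\]
which is $\Gamma$-invariant by \eqref{eq:mobius} and~\eqref{eq:conformal}.
The next lemma, whose inequality is a form of the trace estimate
in~\cite[\S2]{CMW23}, bounds the indices of the handles. In this subsection,
gradients and Hessians are taken with respect to $g_H$.

\begin{lemma}\label{lem:hessian}
Let $z\in B$, and suppose that $\nabla^2F$ is positive semidefinite on a
$q$-dimensional subspace $V\subset T_zB$. Then $q\le\delta+1$. If
$q=\delta+1$, then $\supp\mu$ lies in the ideal boundary of the totally
geodesic plane $\exp_z(V)$.
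\end{lemma}

\begin{proof}
We have $F=\int_\Lambda e^{-\delta b_y}\,d\mu(y)$, where
$b_y(z)=\log\bigl(|z-y|^2/(1-|z|^2)\bigr)$ is the Busemann function of $y$.
Recall that $-\nabla b_y$ is the unit vector pointing toward $y$, and that
$\nabla^2b_y=g_H-db_y\otimes db_y$. Therefore
\[
\nabla^2F=\delta\int_\Lambda
\bigl((\delta+1)\,db_y\otimes db_y-g_H\bigr)\,e^{-\delta b_y}\,d\mu(y).
\]
Let $\pi_V$ be the orthogonal projection onto $V$. Taking the trace over $V$
gives
\[
0\le\int_\Lambda\bigl((\delta+1)\,|\pi_V\nabla b_y(z)|^2-q\bigr)\,
e^{-\delta b_y(z)}\,d\mu(y)\le(\delta+1-q)\,F(z).
\]
Since $F(z)>0$, we get $q\le\delta+1$. If equality holds, then
$\nabla b_y(z)\in V$ for $\mu$-almost every $y$. Each such $y$ lies in the
ideal boundary of $\exp_z(V)$, which is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handles}]
Let $k$ be the maximum, over $z\in B$, of the number of nonnegative
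eigenvalues of $\nabla^2F(z)$, counted with multiplicity.
Lemma~\ref{lem:hessian} gives $k\le\delta+1$ and~(c).

We now regard $F$ as a function on $W$. On $X$, the function $F^{1/\delta}$
is $1-|z|^2$ times a smooth positive function. Thus $F^{1/\delta}$ is smooth
on $W$, positive in the interior, and zero with nonzero differential along
$\partial W$. In particular, the interior critical points of $F$ have a
compact neighborhood $N\subset\operatorname{int}W$. By the density of Morse
functions, an arbitrarily $C^2$-small perturbation supported in $N$ turns $F$
into a function $F_1$ that is positive and Morse on $\operatorname{int}W$.
The $(k+1)$st largest eigenvalue of $\nabla^2F$ is negative on the compact
set $N$, so the same holds for $\nabla^2F_1$ if the perturbation is small
enough. Hence every critical point of $-F_1$ has index at most $k$.

The function $-F_1^{1/\delta}$ has the same critical points and indices. It
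is a Morse function on $W$ whose top level is the regular level $\partial W$.
Therefore $W$ has a handle decomposition with all handles of index at most
$k$, and is homotopy equivalent to a finite CW complex of dimension at most
$k$~\cite[\S3]{Mil63}. Such a complex is homotopy equivalent to a finite
simplicial complex of the same dimension~\cite[Theorem~2C.5]{Hat02}, which
proves~(a). The function $F_1^{1/\delta}$ builds $W$ from a collar of $M_0$
by attaching handles of index at least $n+1-k$, which proves~(b).
\end{proof}

\subsection{The Lower Bound for the Hausdorff Dimension}

\begin{corollary}\label{cor:lower}
If $\Gamma$ is torsion-free and $\delta\le1$, then $H_1(M;\mathbb Z)\ne0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:handles} with $\Gamma_0=\Gamma$, so that $k\le2$. If
$k\le1$, then $K$ is a graph and $\Gamma$ is free. If $k=2$, then
$k=\delta+1$, and $\supp\mu$ lies in the round circle bounding a hyperbolic
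plane $P\subset B$. The set $\supp\mu$ is $\Gamma$-invariant
by~\eqref{eq:conformal}, and it is infinite because $\mu$ has no atoms. Since
three points determine a round circle, $\Gamma$ preserves this circle, and
hence $P$. So $\Gamma$ is the fundamental group of the surface $P/\Gamma$,
and it is free if this surface is noncompact.

In every case $\Gamma$ is a nontrivial free group or a nontrivial closed
surface group. Hence $H_1(M;\mathbb Z)\cong\Gamma^{\mathrm{ab}}\ne0$.
\end{proof}

\subsection{Homotopy Groups and Macroscopic Dimension}

By Proposition~\ref{prop:upper}, the integer $k$ of
Theorem~\ref{thm:handles} satisfies $k\le\delta+1<n/2$. Hence
\begin{equation}\label{eq:k}
k\le\left\lfloor\frac{n-1}{2}\right\rfloor,
\qquad
n-k\ge\left\lfloor\frac n2\right\rfloor+1.
\end{equation}

\begin{corollary}\label{cor:homotopy}
We have $\pi_i(M)\ne0$ for some $i\ge n-k$.
\end{corollary}

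\begin{proof}
The inclusion $M_0\subset W$ kills the mod $2$ fundamental class of $M_0$, so
it is not a homotopy equivalence. It is an isomorphism on $\pi_1$, and $W$ is
aspherical, so Whitehead's theorem gives $\pi_i(M_0)\ne0$ for some $i\ge2$.
The exact sequence of the pair gives
$\pi_i(M)\cong\pi_i(M_0)\cong\pi_{i+1}(W,M_0)$, and
Theorem~\ref{thm:handles}(b) forces $i\ge n-k$.
\end{proof}

\begin{corollary}\label{cor:macroscopic}
We have $\dim_{mc}(\widetilde M,\widetilde g)\le k$.
\end{corollary}

\begin{proof}
A homotopy equivalence $W\to K$ lifts to a $\Gamma_0$-equivariant map
$X\to\widetilde K$ of universal covers. Let $\psi\colon\Omega\to\widetilde K$
be its restriction, and choose a compact set $D_0\subset\Omega$ with
$\Gamma_0D_0=\Omega$. The action on $\widetilde K$ is properly discontinuous,
so the set
\[
S:=\{\gamma\in\Gamma_0:\gamma\psi(D_0)\cap\psi(D_0)\ne\varnothing\}
\]
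is finite. A fiber of $\psi$ that meets $D_0$ can meet $\gamma D_0$ only if
$\gamma\in S$, so it lies in the compact set $SD_0$. Every nonempty fiber is
a $\Gamma_0$-translate of such a fiber, and $\Gamma_0$ preserves
$\widetilde g$. Thus all fibers have diameter at most
$\operatorname{diam}_{\widetilde g}(SD_0)<\infty$, while
$\dim\widetilde K\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Corollary~\ref{cor:elementary} proves~(iii), and it proves (i) and~(ii) when
$\Gamma$ is elementary. When $\Gamma$ is non-elementary, (i) and~(ii) follow
from Corollaries \ref{cor:homotopy} and~\ref{cor:macroscopic} together
with~\eqref{eq:k}. Under the hypotheses of~(iv), $\Gamma$ is non-elementary
by~(iii), and the two inequalities follow from Corollary~\ref{cor:lower} and
Proposition~\ref{prop:upper}.
\end{proof}

\addcontentsline{toc}{section}{\refname}
\end{document}
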